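\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\textsc{opt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sndp}{(k,r)\text{-}\mathrm{SNDP}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\A}{\mathcal{A}}

\title{\Large\textbf{A fixed-parameter approximation scheme for survivable network design with a constant number of terminals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\sndp$ consists of an undirected graph with non-negative edge costs, $k$ terminals, and a requirement $r_{st}\le r$ for each pair of terminals. The task is to find a min-cost subgraph that has $r_{st}$ edge-disjoint $s,t$-paths for every pair. Each edge can be bought at most once.

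We give a deterministic $(1+\ve)$-approximation algorithm that runs in time $g(k,r,\ve)\cdot n^{O(1)}$, where $g$ is computable and the exponent is an absolute constant. Thus, edge-connectivity survivable network design has an efficient approximation scheme when parameterized by the total demand. For general requirements, the best ratio previously known within such a time bound was Jain's factor of~2.

The proof is indirect. We pass to a limit of hypothetical hard instances, and we use flow duality and uncrossing to exchange the parts of an optimal solution for parts that a fast algorithm computes. The proof gives no useful bound on $g$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Can a near-optimal survivable network on a few terminals be found in polynomial time, with an exponent that depends on neither the number of terminals nor the connectivity? We study this question for the \emph{survivable network design problem}. The input is an undirected multi-graph $G=(V,E)$, non-negative rational costs $c$ on the edges, a set $T\subseteq V$ of $k$ terminals, and an integer $r_{st}\in\{0,\dots,r\}$ for each pair of terminals. The goal is a min-cost set of edges that contains $r_{st}$ edge-disjoint $s,t$-paths for every pair. We call this problem $\sndp$, and we use $n$ for the size of the input.

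We answer the question affirmatively: for every $\ve>0$, a $(1+\ve)$-approximate solution can be found deterministically in time $g(k,r,\ve)\cdot n^{O(1)}$, see Theorem~\ref{thm:main}.

For $r=1$, the problem is fixed-parameter tractable (FPT) in $k$ by the method of Dreyfus and Wagner \cite{DW71}. Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI22} treat uniform connectivity two. Building on the Steiner cycle algorithm of Bj\"orklund, Husfeldt and Taslaman \cite{BHT12}, they obtain a randomized $(1+\ve)$-approximation in time $(n/\ve)^{O(k)}$. For general requirements, Jain \cite{Jain01} gives a polynomial-time 2-approximation. Feldmann, Mukherjee and van Leeuwen \cite{FML22} show that the problem is FPT in the number of edges of the solution, a quantity that is not bounded in terms of $k$ and $r$; see also \cite{KT26} for augmentation problems. Recently, Zhao and Xiao \cite{ZX26} solved the min-sum disjoint paths problem for $p$ pairs in time $n^{2^{O(p^2)}}$. After guessing the branch nodes of a solution, their algorithm solves $\sndp$ exactly, but the exponent grows with $k$ and $r$. Moreover, min-sum disjoint paths is W[1]-hard (see \cite{ZX26}), so it is not a suitable subroutine for our purpose. We know of no earlier ratio below~2 for $\sndp$ in FPT time.

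\paragraph{Methods.}
Suppose that every algorithm with a certain fixed exponent fails on some instance. We take an ultraproduct of such instances, and we call an object of the limit instance \emph{known} if one of these algorithms outputs it. It then suffices to build a known near-optimal solution. The dual solutions of known flow problems define a metric (Section~\ref{sec:prices}). A shortest solution in this metric splits into finitely many single-commodity flows (Section~\ref{sec:structure}). These flows can be replaced by known ones, except on finitely many trees that stay away from all known nodes (Section~\ref{sec:finite}). The main step is an uncrossing argument, which shows that one of these trees can always be exchanged for a known tree (Section~\ref{sec:exchange}).

We use the laminar families of Jain \cite{Jain01}, the contraction argument of Gomory and Hu \cite{GH61}, and the reduction lemma of Chekuri and Korula \cite{CK14}. The use of that lemma to split a solution into trees comes from \cite{FML22}. Ultralimits of metric spaces \cite{DW84}, non-constructive proofs of tractability \cite{FL88}, and universal search \cite{Levin73} are classical ideas.

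The algorithm is not practical. We claim no polynomial dependence on $1/\ve$, so for $r=2$ our bound and that of \cite{BCGI22} are incomparable. We do not settle whether the exact problem is FPT in $k+r$.

%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

Graphs may have parallel edges, and a path may consist of a single node. For a node set $X$, let $\delta(X)$ be the set of edges leaving $X$. Let $f(X)$ be the largest $r_{st}$ with $s\in X$ and $t\notin X$, or zero if there is no such pair. A graph that contains $T$ is \emph{feasible} if $|\delta(X)|\ge f(X)$ for all $X$. By Menger's theorem, this is the requirement of $\sndp$. A set $X$ is \emph{tight} if equality holds.

\subsection{Cuts and trees}

\begin{proposition}[Jain \cite{Jain01}]\label{prop:jain}
For all $X,Y$, the sum $f(X)+f(Y)$ is at most $f(X\cap Y)+f(X\cup Y)$ or at most $f(X\setminus Y)+f(Y\setminus X)$. A feasible graph has a laminar family of tight sets whose cut vectors span the cut vectors of all tight sets. In particular, an edge that leaves some tight set leaves a member of this family.
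\end{proposition}

\begin{lemma}[cf.\ \cite{FML22}]\label{lem:trees}
Let $K$ be feasible and let $T\subseteq Z\subseteq V(K)$. Then $K$ has edge-disjoint trees, with leaves in $Z$ and internal nodes outside $Z$, such that for every $X$ at least $f(X)$ of the trees have leaves on both sides of $X$.
\end{lemma}
\begin{proof}
Form a graph on $Z\cup E(K)$. Join each $e\in E(K)$ to its ends in $Z$, and join two edges if they share an end outside $Z$. Edge-disjoint paths of $K$ between nodes of $Z$ give \emph{element-disjoint} paths, that is, paths that share only nodes of $Z$. By the reduction lemma \cite{CK14}, an edge with no end in $Z$ can be deleted or contracted without changing the element-connectivity of any pair in $Z$. Apply the lemma exhaustively. Each remaining node outside $Z$ stands for a set of edges of $K$ that is connected through nodes outside $Z$. If it has two or more neighbours, then this set contains a tree whose leaves are those neighbours. Element-disjoint paths cross $X$ at distinct such nodes.
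\end{proof}

\begin{lemma}\label{lem:switch}
Let $X$ be tight in a feasible graph. The graph stays feasible if the ends outside $X$ of the edges of $\delta(X)$ are permuted among these edges.
\end{lemma}
\begin{proof}
Assume $\delta(X)\neq\emptyset$, take $s\in X$ and $t\notin X$ with $r_{st}=|\delta(X)|$, and write $\lambda$ for edge-connectivity. The edges of $\delta(X)$ are linked by edge-disjoint paths to $s$ inside $X$, and to $t$ outside $X$. Hence $\lambda(s,t)$ does not change. Also, in both graphs, $|\delta(Y)|\ge|\delta(Y\cap X)|$ whenever $t\notin Y$. So $\lambda(u,v)$ for $u,v\in X$ is attained by a subset of $X$, and it does not change. The same holds for $u,v\notin X$.

Let $u\in X$ and $v\notin X$. In the original graph, every subset of $X$ that contains $u$ or $s$ has at least $\lambda(u,v)$ leaving edges. Thus $\lambda(u,s)\ge\lambda(u,v)$, and likewise $\lambda(t,v)\ge\lambda(u,v)$. Since $\lambda(s,t)\ge\lambda(u,v)$ and these three connectivities are preserved, $\lambda(u,v)$ does not decrease.
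\end{proof}

\subsection{Algorithms for basic computations}

Until Section~\ref{sec:scheme}, fix $T$, the requirements, and a rational $\ve\in(0,1]$. An instance with an integer $N$ is \emph{normal} if every edge costs $1/N$, $|V|+|E|\le N^3$, and $\opt\le2$. We use the following basic routines.
\begin{itemize}
\item Set operations, thresholding, shortest paths, greedy nets, spanning trees, and dynamic programming along a given path.
\item Min-cost flows, with path decompositions and optimal dual solutions. We may solve one flow problem for each node.
\item The tree recursion of \cite{DW71}. Its input is a tree of constant size, a subgraph of $G$, a set of allowed nodes for each leaf, and a cost bound for each tree edge. Consider the maps that send leaves to allowed nodes and tree edges to paths of the subgraph within the cost bounds; the paths may overlap. The routine finds all possible images of a given leaf, and a map for any chosen image.
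\end{itemize}
All functions on edges will be bounded by a constant and take values in $\frac1{qN}\mathbb Z_{\ge0}$ for a constant $q$. Flow problems with such costs have dual solutions with the same denominators. Fix an absolute constant $a$ such that each routine runs in time $O(N^a)$ on inputs of $O(N^4)$ bits. A deterministic algorithm is \emph{fast} if, on normal instances, it runs in time $O(N^a)$ and outputs $O(N^4)$ bits. The hidden constants may depend on the algorithm. Applying a basic routine to the outputs of finitely many fast algorithms gives a fast algorithm.

Fix an effective enumeration of all programs. Most of the paper is devoted to the next statement.

\begin{proposition}\label{prop:main}
There is an integer $L$ with the following property, denoted $\Phi_L$: on every normal instance, one of the first $L$ programs outputs, within $LN^a$ steps, a feasible edge set of cost at most $\opt+4\ve$.
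\end{proposition}

\subsection{The limit instance}

Suppose that Proposition~\ref{prop:main} is false, and let $I_L$ be an instance that violates $\Phi_L$. The parameter $N$ of $I_L$ tends to infinity, because instances with bounded $N$ are solved in constant time. Code finite objects by integers, and take a non-principal ultrapower of $(\mathbb N,+,\times)$; see \cite{ChK90} for background. The sequence $(I_L)$ defines one normal instance $G=(V,E)$ in this structure. Its edges have infinitesimal cost.

Objects of the ultrapower are called \emph{internal}. The word ``finite'' keeps its ordinary meaning, and a bar denotes the standard part, as in $\bar c(F)$. In Sections~\ref{sec:prices}--\ref{sec:exchange}, $\opt$ denotes the standard part of the optimum. We use two properties of the ultrapower.
\begin{itemize}
\item \emph{Transfer}: theorems about finite graphs and algorithms hold for internal objects.
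\item \emph{Saturation}: countably many first-order conditions have a common solution if every finitely many of them do.
\end{itemize}

\begin{definition}
An internal object is \emph{known} if it is the output of a fast algorithm on the limit instance.
\end{definition}

There are countably many known objects, and they are closed under the basic routines with ordinary rational parameters. Such parameters are built into the algorithm, so we may choose them by any means. The terminals are known, every non-empty known set has a known element, and every element of a finite known set is known. We will reach a contradiction by finding a known feasible $H$ with $\bar c(H)<\opt+4\ve$.

%%%%%%%%%%%%%%%%%%%%
\section{Prices and lengths}\label{sec:prices}

A \emph{price} is a known non-negative function $y$ on $E$ with $y(E)\le1$. List all prices as $y_1,y_2,\dots$, and put
\[
\ell_j=c+\ve\sum_{i\le j}2^{-i}y_i,\qquad \ell(F)=\lim_{j\to\infty}\bar\ell_j(F).
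\]
We call $\ell(F)$ the \emph{length} of the internal edge set $F$. It exceeds $\bar\ell_j(F)$ by at most $\ve2^{-j}$. An edge of positive length is \emph{long}. A long edge is known, since a price exceeds a given positive rational on only finitely many edges. An internal edge set is \emph{light} if each price is infinitesimal on it.

Let $d(u,v)$ be the least length of an internal $u,v$-path; the minimum exists by saturation. A \emph{point} is a class of nodes at mutual distance zero. A point, and each of its nodes, is \emph{anchored} if there are known nodes arbitrarily close to it. Otherwise it is \emph{remote}.

Let $P$ be an internal path of finite cost. The \emph{position} of a node of $P$ is the length of the initial subpath ending there. By saturation, the positions of any internal set of nodes of $P$ form a compact subset of $[0,\ell(P)]$. The only values that are not positions of $P$ are those skipped by long edges. The map from positions to points is 1-Lipschitz. Thus the points of $P$ form a compact set, and so do its anchored points.

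\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Every node of a known path of finite cost is anchored.
\item[(ii)] Let $C$ be a compact set of anchored points and let $0\le\rho<\rho'$. Some known node set contains $\{v:d(v,C)\le\rho\}$ and is contained in $\{v:d(v,C)<\rho'\}$.
\item[(iii)] Let $S$ be an internal set of edges of a path $P$ of finite cost. If $S$ has no long edge, and the ends of its edges have only finitely many anchored positions, then $S$ is light.
\end{itemize}
\end{lemma}
\begin{proof}
For every $j$, a path of finite cost can be cut greedily into finitely many parts, each of which is a long edge or has $\ell_j$-length at most $1/j$. For a known path the division nodes are known. This proves (i). For (ii), take a finite set of known nodes that approximates $C$ closely, and threshold the $\ell_j$-distance from it for a large $j$.

For (iii), suppose that $\bar y(S)>0$ for a price $y$. Remove from $S$ short subpaths of $P$ around the anchored positions in question. Since $\bar y$ is at most a constant times $\ell$, we obtain an internal set $S'$ with $\bar y(S')>0$ and with no anchored end.

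Fix $j$ and cut $P$ as above. For some rational $\gamma>0$, one part of $\ell_j$-length at most $1/j$ contains edges of $S'$ of total price at least $\gamma$. An end $v$ of such an edge belongs to the known set of nodes whose $\ell_j$-ball of radius $1/j$ spans price at least $\gamma$. A greedy maximal subset of this set with pairwise $\ell_j$-distances above $2/j$ has at most $1/\gamma$ elements, so these elements are known. Hence $v$ is within $2/j+\ve2^{-j}$ of a known node. Letting $j\to\infty$, compactness gives an anchored end of an edge of $S'$, a contradiction.
\end{proof}

A finite family of internal paths $P_1,\dots,P_q$ of finite cost is \emph{admissible} if $\sum_i\bar y(P_i)\le\bar y(E)$ for every price $y$. Paths that are edge-disjoint outside a light set are admissible. The next lemma is a converse for single-commodity flows.

\begin{lemma}\label{lem:round}
Let $G'$ be a known subgraph, $w$ a known non-negative function on $E$, and $A_1,\dots,A_q$, $B_1,\dots,B_q$ known node sets. Suppose that $P_1,\dots,P_q$ are admissible, that $P_i$ is an $A_i,B_i$-path of $G'$, and that $\sum_i\bar w(P_i)<\infty$. Then there are a permutation $\pi$ and known edge-disjoint $A_i,B_{\pi(i)}$-paths $F_i$ of $G'$ with $\sum_i\bar w(F_i)\le\sum_i\bar w(P_i)$.
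\end{lemma}
\begin{proof}
Replace each edge of $G'$ by two opposite arcs of capacity one and cost $w$. Let a source supply at most one unit through each $A_i$, and let a sink absorb at most one unit through each $B_i$. Add an uncapacitated source--sink arc of integer cost $\mu>\sum_i\bar w(P_i)$. Let $z$ be the minimum cost of a flow of value $q$, and let $y(e)$ be the sum of the optimal dual values of the two capacity constraints of $e$.

By Lagrangian duality, $z+y(E)$ is at most the $(w+y)$-cost of any flow of value $q$ that ignores the capacities of $G'$. The added arc gives $y(E)\le q\mu$, so $y/(q\mu)$ is a price. The paths $P_i$ give
\[
\bar z\le\sum_i\bar w(P_i)+\sum_i\bar y(P_i)-\bar y(E)\le\sum_i\bar w(P_i)<\mu .
\]
Thus an integral optimal flow avoids the added arc. Cancel opposite arcs and decompose it into paths.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Structure of a near-optimal solution}\label{sec:structure}

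\begin{definition}
A \emph{layout} consists of a finite feasible graph $K$, called the \emph{pattern}, a map $V(K)\to V$ that fixes $T$, and an internal path for each edge of $K$ that joins the images of its ends. The family of paths must be admissible. The length of the layout is their total length.
\end{definition}

\begin{lemma}\label{lem:bundles}
There is a layout of length at most $\opt+\ve$ whose pattern edges can be oriented and partitioned into \emph{bundles} so that
\begin{itemize}
\item[(i)] the pattern stays feasible when the heads are permuted arbitrarily within each bundle, and
\item[(ii)] a point that lies on paths of two different bundles contains the image of a pattern node.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:trees} with $Z=T$ to any feasible graph. At most $2^kr$ of the trees suffice for feasibility. After suppressing their internal nodes of degree two, they have at most $b=b(k,r)$ nodes and edges. Hence an optimal solution gives a layout of length at most $\opt+\ve$, and every layout gives a layout of size at most $b$ that is no longer. There are finitely many patterns of this size. So, by saturation, some layout of size at most $b$ has minimum length among all layouts. Let $K$ be its pattern.

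A \emph{contact} is a pair of distinct interior positions, on one path or on two, that have the same point. A \emph{division} subdivides $K$ at no more than $12br$ positions, with repetitions allowed, and specifies bundles that satisfy (i). It \emph{resolves} a contact if one of the two positions is a subdivision position, or if both lie on edges of the same bundle. We claim that each finite set $I$ of contacts is resolved by some division.

Subdivide $K$ at the positions occurring in $I$ to get $K_1$. Identify the two nodes of each contact to get $K_2$. Every edge $e$ of positive length leaves a tight set of $K_2$. Indeed, otherwise we could delete $e$ from $K_1$ and join the two nodes of each contact by $r$ parallel edges, drawn as paths of length zero. This would be a shorter layout.

Take the laminar family of Proposition~\ref{prop:jain} for $K_2$, and discard the sets with empty cuts. Each remaining set contains a terminal. Group the sets by their intersection with $V(K)$; this gives at most $2b$ chains. If a chain has smallest set $A$ and largest set $B$, call $B\setminus A$ its \emph{belt}. A belt has only subdivision nodes. A member of the family that lies in $B$ and meets the belt also meets $A$, in a terminal. It therefore contains $A$ and belongs to the chain. Consequently, the belts are disjoint, and no belt is split by a set of another chain.

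For such a chain, take $s\in A$ and $t\notin B$ with $r_{st}=f(A)=f(B)$, and take $r_{st}$ edge-disjoint $s,t$-paths of $K_1$. Each path crosses each cut of the chain exactly once, and together they use all edges of these cuts. Every edge at a node of the belt has positive length, and so it lies in one of these cuts. Hence the nodes of $K_1$ in the belt form at most $r$ subpaths, one for each $s,t$-path that meets the belt. Turn each subpath into one edge, oriented from $s$ to $t$, and let these edges be a bundle. A subpath with one node becomes an edge of length zero.

We also keep the subdivision nodes that lie in no belt. Each is an end of an edge leaving the smallest or largest set of a chain, so there are at most $8br$ of them. Each edge not yet in a bundle forms a bundle by itself. We have used at most $12br$ positions, and $I$ is resolved. The bundle of a belt leaves the tight set formed by $A$ and the tails of the bundle. This set splits no other belt, so it stays tight when other bundles are permuted. Applying Lemma~\ref{lem:switch} to one bundle at a time proves (i), and hence the claim.

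Divisions have finitely many combinatorial types, and their positions range over compact sets. Resolving a given contact is a closed condition on these positions. So one division resolves all contacts, and it satisfies (ii).
\end{proof}

We now replace each bundle by a limit of known flows. A \emph{test} is a first-order condition on a tuple of paths, all of whose parameters are known. There are countably many tests.

\begin{lemma}\label{lem:lanes}
There is a finite feasible graph $K$, with a map $V(K)\to V$ that fixes $T$, whose edges are represented by internal paths of total length at most $\opt+\ve$. The anchored points containing images of nodes of $K$ are called \emph{roots}. Each path is an \emph{open edge} or a \emph{lane}, the lanes are partitioned into bundles, and the following hold.
\begin{itemize}
\item[(i)] An open edge joins the images of its end nodes. One end is remote, and only the position of the other end can be anchored.
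\item[(ii)] A lane joins the points of its end nodes, which are roots. Distinct positions of a lane have distinct points.
\item[(iii)] The lanes of one bundle are edge-disjoint. Lanes of different bundles share no long edge, and they share no anchored point other than roots.
\item[(iv)] Every test passed by the lanes of a bundle is passed by a known tuple of edge-disjoint paths.
\end{itemize}
\end{lemma}
\begin{proof}
Start with Lemma~\ref{lem:bundles}. If a path has an anchored node, cut it at its first and last anchored positions, using its end nodes when they are anchored. The outer parts, and the paths with no anchored node, are the open edges.

Consider the middle parts of one bundle. Suppose that they join the points $a_i$ and $b_i$ for $i=1,\dots,q$, and let $\Gamma$ be their set of points. Let $\Omega$ be the subgraph induced by
\[
\{v:\ d(v,z)\ge d(\Gamma,z)\text{ for every known node }z\},
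\]
without the long edges that are not on these middle parts. It contains the middle parts, and each of its anchored points lies in $\Gamma$. By Lemma~\ref{lem:basic}(ii), $\Omega$ is the intersection of a decreasing sequence of known subgraphs. Likewise, each $a_i$ and $b_i$ is the intersection of a decreasing sequence of known node sets.

Let $\lambda$ be the infimum of the total length of admissible $a_i,b_{\pi(i)}$-paths in $\Omega$, over all permutations $\pi$. Apply Lemma~\ref{lem:round} with $w=\ell_j$ and the $j$th terms of the above sequences. We obtain a known tuple $F^j$ of edge-disjoint paths with $\bar\ell_j(F^j)\le\lambda+1/j$. Fix a non-principal ultrafilter on the indices $j$. By saturation, some internal tuple $F^*$ passes exactly the tests that are passed by almost all $F^j$. Its paths are the lanes of the bundle, so (iv) holds.

The lanes are edge-disjoint, lie in $\Omega$, join $a_i$ to $b_{\pi(i)}$ for some $\pi$, and have total length at most $\lambda$. The pattern stays feasible by Lemma~\ref{lem:bundles}(i). If two positions of a lane had the same point, then a shortcut of length zero would give an admissible family in $\Omega$ of length less than $\lambda$. This proves (ii). Finally, the indicator of a long edge is a price, so a long edge lies on at most one path of a layout. Together with Lemma~\ref{lem:bundles}(ii) and the definition of $\Omega$, this proves (iii).
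\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Reduction to finitely many unknown trees}\label{sec:finite}

\begin{definition}
A \emph{piece} is a finite tree with at least two leaves, mapped into $G$ so that its edges go to internal paths of finite cost whose nodes are all remote. A \emph{partial solution} is a known edge set $R$ of finite cost together with finitely many pieces. Its cost is $\bar c(R)$ plus the costs of all paths of the pieces.
\end{definition}

The \emph{marks} are the terminals and the leaves of the pieces. They are formally distinct even if their images coincide. A \emph{type} is a set $\tau$ of marks. A piece \emph{crosses} $\tau$ if it has marks both inside and outside $\tau$. Let $\crs(\tau)$ be the number of such pieces, and let $f(\tau)=f(\tau\cap T)$.

\begin{definition}
A partial solution is \emph{$\eta$-complete} if
\begin{itemize}
\item[(C1)] every mark is at distance at most $\eta$ from some known node, and
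\item[(C2)] for every type $\tau$, every known set $A$ containing the marks in $\tau$, and every known set $B$ containing the other marks, there are at least $f(\tau)-\crs(\tau)$ edge-disjoint $A,B$-paths whose union $F$ has $\bar c(F\setminus R)\le\eta$.
\end{itemize}
\end{definition}

The paths in (C2) can be taken to be known, by a min-cost flow computation. In the next statement, it is essential that the number of pieces does not depend on $\eta$.

\begin{proposition}\label{prop:partial}
For every $\eta>0$ there is an $\eta$-complete partial solution of cost at most $\opt+2\ve+\eta$. The underlying trees of its pieces can be chosen independently of $\eta$.
\end{proposition}
\begin{proof}
We prove this with $O(\eta)$ in place of $\eta$, where the hidden constant does not depend on $\eta$. Take $K$ from Lemma~\ref{lem:lanes}, and apply Lemma~\ref{lem:trees} with $Z$ the set of its anchored nodes. Each resulting tree is a single lane or consists of open edges. We call the latter \emph{open trees}.

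\smallskip\noindent\emph{The pieces.}
A \emph{gap} of a lane $Q$ is a maximal open interval of $[0,\ell(Q)]$ with no anchored position. Its two ends give anchored points. A gap is either spanned by one long edge or contains no long edge. By Lemma~\ref{lem:lanes}(ii), each point is an end of finitely many gaps.

Run breadth-first search from the roots, using the gaps as edges. This gives finite layers $U_0,U_1,\dots$, where $U_0$ is the set of roots. The gaps have finite total length. So there is an $h\ge1$ such that the gaps with both ends in $\bigcup_{i\ge h}U_i$ have total length at most $\ve$. Write $U_{<g}=\bigcup_{i<g}U_i$, and put $U=U_0\cup\dots\cup U_{h+2r}$. A gap is \emph{kept} if it has an end in $U_{<h+2r}$.

Take the open trees, and the kept gaps that have no long edge. At each of their leaves, remove a subpath of small positive length, at most $\eta$, called a \emph{tip}. What remains are the pieces. Their trees do not depend on $\eta$, and (C1) holds.

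\smallskip\noindent\emph{Stubs.}
A \emph{branch} at $p\in U$ is a direction in which a lane leaves $p$ and along which anchored positions accumulate at $p$. Any other direction begins with a gap.

Choose $\rho_0\le\eta$ so that the balls of radius $\rho_0$ around the points of $U$ are disjoint. For $i=0,\dots,2r$, do the following. On each branch, choose a subpath from $p$ to an anchored position, of positive length less than $\rho_i$, and call it an \emph{$i$-stub}. For $p\in U$, remove from the lanes the positions of $p$, the gaps with end $p$, and the $i$-stubs at $p$ except for their far ends. The rest is compact and misses $p$. Choose a positive $\rho_{i+1}<\rho_i$ so that, for every $p\in U$, this rest is at distance more than $\rho_{i+1}$ from $p$.

The \emph{$i$th ring} is the set of nodes $v$ with $\rho_{i+1}<d(v,p)<\rho_i$ for some $p\in U$. The rings are disjoint. The far ends of the $i$-stubs lie in the $i$th ring, and the $(i+1)$-stub of a branch is part of its $i$-stub.

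\smallskip\noindent\emph{The known edges.}
Cut the lanes into \emph{segments} at the positions of the points of $U$ and at the far ends of all stubs, using one division node for each position. Let $\theta>0$ be sufficiently small in terms of all choices so far. For each lane we choose a known \emph{counterpart}, cut into corresponding known segments. The counterparts of each bundle will be edge-disjoint, and they will satisfy the following.
\begin{itemize}
\item[(a)] Corresponding division nodes are joined by a path of length less than $\theta$, called a \emph{connector}.
\item[(b)] The counterpart of a segment costs at most the length of that segment plus $\theta$.
\item[(c)] If a segment is at distance more than $\rho_i$ from $p\in U$, then so is its counterpart.
\item[(d)] Counterparts from different bundles share only nodes within distance $\theta$ of a root.
\end{itemize}
By Lemma~\ref{lem:basic}(ii), conditions (a)--(c) are implied by a test that the lanes pass. The test asks for division nodes in prescribed known sets, with segments that avoid prescribed known sets and obey rational cost bounds. Hence Lemma~\ref{lem:lanes}(iv) supplies the counterparts, and dynamic programming finds their division nodes.

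To obtain (d), treat the bundles in turn and strengthen the tests. Let $C$ be the set of anchored points on the lanes of the other bundles at distance at least $\theta/2$ from the roots. This compact set misses the lanes of the current bundle, so we can require its counterparts to avoid $C$. Take the nodes of these counterparts, and remove a known set lying between the $\theta/2$- and $\theta$-neighbourhoods of the roots. The remaining known set is anchored, by Lemma~\ref{lem:basic}(i), so it misses the lanes of the other bundles. We require all later counterparts to avoid it.

Let $R$ consist of the long edges of the kept gaps, and of the counterparts of all segments other than the gaps with an end in $U_{<h}$. A gap is paid for twice only if both its ends are in $\bigcup_{i\ge h}U_i$. So the partial solution costs at most $\opt+2\ve+\eta$.

\smallskip\noindent\emph{Completeness.}
Let $\Lambda$ consist of the tips, the edges shared by $0$-stubs of different bundles, and finitely many paths of length zero. These paths join, within each point of $U$, the images of nodes of $K$, the division nodes, and the ends of tips, stubs and long edges of kept gaps. The set $\Lambda$ is light by Lemma~\ref{lem:basic}(iii) and Lemma~\ref{lem:lanes}. Let $W$ be the union of $\Lambda$, the $0$-stubs and the connectors; then $\bar c(W)=O(\eta)$. Let $M$ be the graph on $V$ with edge set $R\cup W$, in which every edge of $\Lambda$ has $r$ parallel copies. We claim that every internal $X\subseteq V$ satisfies
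\begin{equation}\label{eq:glue}
|\delta_M(X)|+\#\{\text{pieces with marks on both sides of }X\}\ge f(X).
\end{equation}

We may assume that $|\delta_M(X)|<r$. Then $X$ cuts no edge of $\Lambda$, so each point of $U$ has a well-defined side. The cut edges have fewer than $2r$ ends. Choose $g\in\{h,\dots,h+2r\}$ and $i\in\{0,\dots,2r\}$ so that none of these ends lies in the $\rho_0$-ball of a point of $U_g$, or in the $i$th ring.

At least $f(X)$ lanes and open trees have leaves on both sides. Each such open tree gives a piece that is counted in \eqref{eq:glue}. For each such lane, form a walk between its ends. The walk follows the lane on the $i$-stubs at $U_{<g}$ and on the gaps with an end in $U_{<g}$, where it crosses a gap by its piece or its long edge, and by edges of $\Lambda$. Elsewhere it follows the counterpart. It changes over along connectors, at far ends of $i$-stubs or at points of $U_g$. By the choice of $i$ and $g$, these connectors are not cut. So the walk contains a counted piece, or a cut edge on a stub, a cut long edge, or a cut edge on the counterpart.

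Different lanes give different pieces, and we check that they give different cut edges. An edge shared by two walks on their original lanes belongs to $\Lambda$, so it is not cut. By (c), the counterpart segments in use are at distance more than $\rho_{i+1}>\theta$ from $U_{<g}$, which contains the roots. So they are edge-disjoint by (d). Finally, each edge of a stub in use, and the long edge of each gap in use, has an end at distance less than $\rho_i$ from $U_{<g}$. If such an edge also lies on a counterpart segment in use, then this end is in the $i$th ring, and the edge is not cut. This proves \eqref{eq:glue}.

By Menger's theorem, $M$ has $f(\tau)-\crs(\tau)$ edge-disjoint paths from the marks in $\tau$ to the other marks. In $G$, these paths are edge-disjoint outside $\Lambda$, so they are admissible. Each costs at most $\bar c(W)$ outside $R$. Lemma~\ref{lem:round}, with $w=0$ on $R$ and $w=c$ elsewhere, now gives (C2).
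\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Exchanging the unknown trees}\label{sec:exchange}

Fix a non-principal ultrafilter on the positive integers $j$. In this section, limits and the words ``almost all'' refer to this ultrafilter. A sequence of partial solutions with the same underlying trees is \emph{complete} if there are $\eta_j\to0$ such that its $j$th term is $\eta_j$-complete for almost all $j$. The cost of the sequence is the limit of the costs of its terms.

\begin{proposition}\label{prop:exchange}
If there is a complete sequence with $m\ge1$ pieces, then there is a complete sequence with $m-1$ pieces and no greater cost.
\end{proposition}

Fix a complete sequence with known edge sets $R_j$. A piece or a mark now means the corresponding sequence. We first express completeness by a cut function.

\subsection{Cuts for cheap flows}

A \emph{site} is a sequence of known nodes, and a \emph{region} is a sequence of known node sets. Equality, membership and inclusion are required for almost all $j$. We identify a region with its set of sites; this is harmless, because non-empty known sets have known elements. A \emph{neighbourhood} of a mark is any region that contains it. Note that a mark need not be a site.

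A sequence of known edge sets $W_j$ is \emph{cheap} if $\bar c(W_j\setminus R_j)\to0$. For sets of sites $A$ and $B$, let $\kappa(A,B)$ be the supremum of the numbers $q$ such that there are $q$ sequences of known edge-disjoint paths, with cheap union, from sites of $A$ to sites of $B$. It is infinite if $A$ and $B$ meet. A \emph{cut} is any set $X$ of sites, and $\kappa(X)$ is the value of $\kappa$ between $X$ and its complement. A cut is \emph{regular} if, for each mark, it contains or avoids some neighbourhood of the mark. Its \emph{type} is the set of marks of the first kind.

\begin{lemma}\label{lem:cuts}
\begin{itemize}
\item[(i)] The function $\kappa$ on cuts is symmetric and submodular.
\item[(ii)] Let $A,B$ be regions with $\kappa(A,B)=q<\infty$, and let $Y=\{v:\kappa(A,B\cup\{v\})>q\}$. Then $Y$ is the smallest cut of value $q$ that contains $A$ and avoids $B$. Moreover, $Y$ is regular, for any choice of sequences of nodes as marks.
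\end{itemize}
\end{lemma}
\begin{proof}
Let $W$ be cheap, and let $A,B$ be regions with $\kappa(A,B)<\infty$. By the max-flow min-cut theorem, there is a region that contains $A$, avoids $B$, and is left by at most $\kappa(A,B)$ edges of $W_j$ for almost all $j$. Call it a \emph{$W$-cut} for $A,B$.

(i) Symmetry is clear. Suppose that $\kappa(X)$ and $\kappa(X')$ are finite, and take cheap flows out of $X\cap X'$ and out of $X\cup X'$. Let $W$ be their union and $S$ their finite set of end sites. Take $W$-cuts for $S\cap X,S\setminus X$ and for $S\cap X',S\setminus X'$. Submodularity in $W_j$ bounds the sum of the two flow values by $\kappa(X)+\kappa(X')$.

(ii) The cheap sequences are directed under inclusion. Choose a $W$-cut for $A,B$ for each of them, and take the sitewise limit along an ultrafilter that contains all sets $\{W:W\supseteq W_0\}$. A cheap flow has finitely many ends and lies in almost all $W$. So the limit is a cut of value $q$ that contains $A$ and avoids $B$. Applying this to $A$ and $B\cup\{v\}$ shows that $Y$ is the intersection of all such cuts. These cuts are closed under finite intersections by (i). A flow has finitely many ends, so $\kappa(Y)=q$.

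Let $\psi_j(v)$ be the least cost outside $R_j$ of $q+1$ edge-disjoint paths from $A_j$ to $B_j\cup\{v\}$. Its level sets for rational thresholds are known. A site $v$ lies in $Y$ if and only if $\bar\psi_j(v_j)\to0$. Let $x$ be a mark. If $\bar\psi_j(x_j)\to0$, take rationals $\theta_j\to0$ with $\theta_j>\bar\psi_j(x_j)$ for almost all $j$. Then $\{\psi_j\le\theta_j\}$ is a neighbourhood of $x$ inside $Y$. Otherwise, $\{\psi_j\ge\theta\}$ is a neighbourhood of $x$ outside $Y$, for some fixed rational $\theta>0$.
\end{proof}

By Lemma~\ref{lem:cuts}(ii), a sequence that satisfies (C1) with $\eta_j\to0$ is complete if and only if
\begin{equation}\label{eq:complete}
\kappa(X)+\crs(\tau)\ge f(\tau)\qquad\text{for every type $\tau$ and every regular cut $X$ of type $\tau$.}
\end{equation}
Let $\kappa(\tau)$ be the least value of a regular cut of type $\tau$, or infinity if there is none. This function is submodular on types. A type is \emph{tight} if $\kappa(\tau)+\crs(\tau)=f(\tau)$. For a tight $\tau$, a \emph{$\tau$-cut} is a regular cut of type $\tau$ and value $\kappa(\tau)$. The $\tau$-cuts are closed under finite unions and intersections.

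\begin{definition}
The \emph{core} $C(\tau)$ of a tight type $\tau$ is the intersection of all $\tau$-cuts. A mark $x\in\tau$ is \emph{loose} in $\tau$ if no neighbourhood of $x$ is contained in $C(\tau)$.
\end{definition}

A terminal is never loose, since it is a neighbourhood of itself. Two marks are in the same \emph{class} if no regular cut of finite value separates them.

\begin{lemma}\label{lem:loose}
Let $x$ be loose in a tight type $\tau$, and let $\omega$ be its class. Then every mark of $\omega$ is loose in $\tau$, and $\kappa(\tau\setminus\omega)\le\kappa(\tau)$.
\end{lemma}
\begin{proof}
Suppose not. If some mark of $\omega$ has a neighbourhood inside $C(\tau)$, let $D$ be this neighbourhood. Otherwise $\kappa(\tau\setminus\omega)>\kappa(\tau)$, and we let $D=\emptyset$. Put $q=\kappa(\tau)$. Intersecting finitely many cuts gives a regular cut $S$ of type $\omega$ and finite value. Choose a $\tau$-cut $X$ that minimizes $\kappa(X\setminus S)$, which is a finite integer.

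Let $A$ be the union of $D$ and of neighbourhoods, inside $X\setminus S$, of the marks of $\tau\setminus\omega$. Let $B$ be a union of neighbourhoods, outside $X$, of the marks not in $\tau$. Lemma~\ref{lem:cuts}(ii) gives a regular cut $Y$ of value $\kappa(A,B)\le q$. Its type is $\tau$ or $\tau\setminus\omega$, and our supposition excludes the latter. So $\kappa(A,B)=q$, and $Y\cap S$ contains a neighbourhood of $x$.

Since $x$ is loose, there are a site $v\in Y\cap S$ and a $\tau$-cut $X'\subseteq X$ with $v\notin X'$. The cut $X'\cup(X\setminus S)$ contains $A$ and avoids $B\cup\{v\}$. Its value exceeds $q$, because $v\in Y$. By submodularity,
\[
q+\kappa(X\setminus S)=\kappa(X')+\kappa(X\setminus S)\ge\kappa\bigl(X'\cup(X\setminus S)\bigr)+\kappa(X'\setminus S)>q+\kappa(X'\setminus S).
\]
This contradicts the choice of $X$.
\end{proof}

\begin{lemma}\label{lem:uncross}
If $\sigma$ and $\tau$ are tight, then at least one of the following holds.
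\begin{itemize}
\item[(i)] The type $\sigma\cap\tau$ is tight, and $C(\sigma\cap\tau)\subseteq C(\sigma)$.
\item[(ii)] The type $\tau\setminus\sigma$ is tight, $C(\tau\setminus\sigma)\subseteq C(\tau)$, and every mark of $\sigma\cap\tau$ has a neighbourhood inside $C(\sigma)\cup C(\tau)$.
\end{itemize}
\end{lemma}
\begin{proof}
Both $\kappa$ and $\crs$ are symmetric and submodular. Let $X$ be any $\tau$-cut and $Y$ any $\sigma$-cut. Suppose that $f(\sigma)+f(\tau)\le f(\sigma\cap\tau)+f(\sigma\cup\tau)$. Then \eqref{eq:complete} holds with equality for $X\cap Y$ and $X\cup Y$, and (i) follows. Otherwise, by Proposition~\ref{prop:jain}, equality holds for $X\setminus Y$ and $Y\setminus X$. Thus $\tau\setminus\sigma$ is tight, and $X\setminus Y$ is a $(\tau\setminus\sigma)$-cut for every choice of $X$ and $Y$. This gives the inclusion of cores in (ii).

Suppose that every neighbourhood of some $x\in\sigma\cap\tau$ has a site outside $C(\sigma)\cup C(\tau)$. By (C1), $x$ has a neighbourhood $D$ whose sites all have cheap paths to one common site. Start with a $\tau$-cut $X_0$ and a $\sigma$-cut $Y_0$. For $i=1,2,\dots$, choose a site $v_i\in D\cap X_{i-1}\cap Y_{i-1}$ outside both cores. Then choose a $\tau$-cut $X_i\subseteq X_{i-1}$ and a $\sigma$-cut $Y_i\subseteq Y_{i-1}$ that omit $v_i$.

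The $(\tau\setminus\sigma)$-cut $X_{i-1}\setminus Y_i$ contains $v_i$ and no other site of this sequence. Taking unions, we see that every non-empty finite subset of $\{v_1,v_2,\dots\}$ is separated from the other $v_i$ by a cut of value $\kappa(\tau\setminus\sigma)$.

On the other hand, $v_1,\dots,v_{2q}$ lie in a cheap tree, and any $2q$ nodes of a tree can be paired by $q$ edge-disjoint paths. The pairing is the same for almost all $j$. A cut that contains exactly one site of each pair has value at least $q$. For $q>\kappa(\tau\setminus\sigma)$ this is a contradiction.
\end{proof}

\subsection{Copies of a piece}

We need copies of a piece that do not interfere with the flows of (C2). Fix an index $j$ for which the $j$th term is $\eta_j$-complete. For each type $\tau$, saturation gives a single family of internal paths that satisfies (C2) for all choices of $A$ and $B$ at once. Let $W_j$ be the union of these families. It consists of finitely many paths of finite cost, so its anchored points form a compact set. The points of the pieces form a compact set of remote points. By Lemma~\ref{lem:basic}(ii), some known set $Z_j$ contains all anchored nodes of $W_j$ and misses the pieces. By Lemma~\ref{lem:basic}(i), a known path of finite cost that avoids $Z_j$ is disjoint from $W_j$.

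For each path of each piece, fix a rational bound that exceeds its cost by a positive amount at most $1/j$. A \emph{copy} of a piece $P$ is a sequence of known maps of the tree of $P$ into $G-Z_j$ whose paths obey these bounds. The leaves of a copy are sites. The piece itself obeys all these constraints, so the tree recursion gives the following.
\begin{itemize}
\item[$(*)$] Choose a neighbourhood for each mark of $P$. Then some copy has its leaves in these neighbourhoods. Moreover, for each mark $x$ of $P$, the sites that occur as the $x$-leaf of such a copy form a neighbourhood of $x$.
\end{itemize}
To \emph{place} a copy $P'$ of $P$ is to discard $P$ and add the edges of $P'_j$ to $R_j$. This does not increase the cost of the sequence.

\begin{lemma}\label{lem:blocked}
If placing a copy $P'$ of $P$ destroys completeness, then $P$ crosses a tight type $\tau$ such that no leaf of $P'$ lies in $C(\tau)$.
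\end{lemma}
\begin{proof}
Let $\kappa'\ge\kappa$ be the cut function after placing $P'$. Condition (C1) is preserved, so (C2) must fail. Lemma~\ref{lem:cuts}(ii) gives a cut $X$ that violates \eqref{eq:complete} for the new sequence and is regular for all the old marks. Let $\tau$ be its type with respect to the old marks, and let $q=f(\tau)-\crs(\tau)$. Then $\kappa'(X)\le q$ if $P$ crosses $\tau$, and $\kappa'(X)<q$ otherwise. Since $\kappa'(X)\ge\kappa(X)\ge q$, the piece $P$ crosses $\tau$, the type $\tau$ is tight, $X$ is a $\tau$-cut, and $\kappa'(X)=q$.

Take a region $A\subseteq X$ containing the marks in $\tau$, and a region $B$ outside $X$ containing the other marks. The set $W_j$ misses $P'_j$. So a min-cost flow gives $q$ cheap edge-disjoint $A,B$-paths that use no edge of $P'$. If $P'$ had leaves on both sides of $X$, then a path inside $P'$ would give $\kappa'(X)>q$. Hence all its leaves lie on one side. Complement $X$ and $\tau$ if necessary.
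\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Suppose that placing any copy of any piece destroys completeness. Say that a type $\tau$ \emph{blocks} a piece $P$ if $\tau$ is tight, $P$ crosses $\tau$, and all marks of $P$ in $\tau$ are loose in $\tau$.

Every piece $P$ is blocked by some type. Indeed, for each choice of neighbourhoods of its marks, $(*)$ and Lemma~\ref{lem:blocked} give a copy and a type. There are finitely many types, and neighbourhoods are closed under intersection. So a single type serves for all choices of neighbourhoods, and this type blocks $P$.

Choose $P$ and a type $\tau$ that blocks it, with $|\tau|$ minimum. Let $\omega$ be the union of the classes of the marks of $P$ in $\tau$. By Lemma~\ref{lem:loose}, all marks of $\omega$ are loose in $\tau$. In particular, $\omega$ has no terminal, so $f(\tau\setminus\omega)=f(\tau)$. The same lemma and submodularity give $\kappa(\tau\setminus\omega)\le\kappa(\tau)$. By \eqref{eq:complete}, $\crs(\tau\setminus\omega)\ge\crs(\tau)$. The piece $P$ crosses $\tau$ but not $\tau\setminus\omega$. Hence some piece $Q$ crosses $\tau\setminus\omega$ but not $\tau$. All marks of $Q$ lie in $\tau$, and one of them, say $x$, lies in $\omega$.

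Choose any neighbourhoods of the marks of $Q$. Since $x$ is loose in $\tau$, $(*)$ gives a copy of $Q$ with leaves in these neighbourhoods whose $x$-leaf is outside $C(\tau)$. Apply Lemma~\ref{lem:blocked} to this copy. As before, a single type $\sigma$ serves for all choices of neighbourhoods. So $\sigma$ blocks $Q$, and every neighbourhood of $x$ has a site outside $C(\sigma)\cup C(\tau)$. Now apply Lemma~\ref{lem:uncross}.

In case (i), the type $\sigma\cap\tau$ blocks $Q$, because it contains the same marks of $Q$ as $\sigma$ does and its core is contained in $C(\sigma)$. It is smaller than $\tau$, since $Q$ has a mark outside $\sigma$.

In case (ii), we must have $x\notin\sigma$. Then the whole class of $x$ lies in $\tau\setminus\sigma$, and this class contains a mark of $P$. So $P$ crosses $\tau\setminus\sigma$. Since $C(\tau\setminus\sigma)\subseteq C(\tau)$, this type blocks $P$. It is smaller than $\tau$, since $Q$ has a mark in $\sigma$.

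Both cases contradict the choice of $\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Approximation scheme for $\sndp$}\label{sec:scheme}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that the proposition is false, and form the limit instance. Proposition~\ref{prop:partial} gives a complete sequence of cost at most $\opt+2\ve$. Repeated use of Proposition~\ref{prop:exchange} gives such a sequence with no pieces. One of its terms is a known set $R$ with $\bar c(R)<\opt+3\ve$ that is $\eta$-complete for some $\eta<2^{-k}\ve$.

For each $\tau\subseteq T$, condition (C2) with $A=\tau$ and $B=T\setminus\tau$ gives $f(\tau)$ known edge-disjoint paths. Add all these paths to $R$. The result $H$ is known and feasible, and $\bar c(H)<\opt+4\ve$. A fast algorithm that outputs $H$ therefore succeeds on infinitely many of the instances $I_L$. For large $L$, this algorithm is among the first $L$ programs and stops within $LN^a$ steps. This contradicts the choice of $I_L$.
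\end{proof}

This already gives an algorithm with a fixed exponent for each choice of the requirements and of $\ve$. The next lemma makes the algorithm uniform.

\begin{lemma}\label{lem:uniform}
An integer $L$ that satisfies $\Phi_L$ can be computed from the requirements and $\ve$.
\end{lemma}
\begin{proof}
Let $\mathsf T$ be the set of sentences of arithmetic that are provable in Zermelo set theory. This set is recursively enumerable, and all its members are true. Each $\Phi_L$ is a sentence of arithmetic, and it provably implies $\Phi_{L+1}$. Suppose that no $\Phi_L$ belongs to $\mathsf T$. By the compactness theorem, some countably saturated model of $\mathsf T$ contains a normal instance that violates every $\Phi_L$. As before, its parameter $N$ is infinite.

Our construction of $H$ uses only saturation and the transfer of elementary facts about finite objects. These facts are the graph and flow theorems quoted above, and the correctness and running times of the basic routines and their compositions. They all belong to $\mathsf T$. Call an object of this model known if an ordinary program outputs it on the given instance within the time and size bounds of a fast algorithm, for some ordinary constants. The construction then yields a known $H$, which is again a contradiction. So some $\Phi_L$ belongs to $\mathsf T$, and we find it by enumerating proofs.
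\end{proof}

The complete algorithm is as follows. We assume that $G$ is feasible, which is checked by max-flow computations.

\begin{center}
\begin{minipage}{0.92\textwidth}
\textbf{Algorithm } $\A_{\mathrm{SNDP}}(G,\,c,\,T,\,(r_{st}),\,\ve)$\\
(Set parameters) $\ve':=\ve/(5k^2)$; compute $L$ for $(r_{st})$ and $\ve'$ by Lemma~\ref{lem:uniform};\\
(Initialize) $H:=$ the union over all pairs $s,t$ of $r_{st}$ edge-disjoint $s,t$-paths of minimum cost;\\
\textsc{If} $c(H)=0$, output $H$ and stop;\\
(Scale) Divide all costs by $c(H)$, and delete the edges of cost more than $1$;\\
(Normalize) $N:=\lceil(|V|+|E|)/\ve'\rceil$; form $G'$ by replacing each edge $e$ by a path\\
\mbox{~}\qquad of $\max(1,\lceil Nc_e\rceil)$ edges, each of cost $1/N$;\\
\textsc{For} $i=1,\dots,L$:\\
\mbox{~}\quad run program $i$ on $G'$ for $LN^a$ steps;\\
\mbox{~}\quad $H_i:=$ the set of edges of $G$ whose paths lie entirely in the output;\\
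\mbox{~}\quad \textsc{If} $H_i$ is feasible and $c(H_i)<c(H)$, update $H:=H_i$;\\
\textsc{End For};\\
\textsc{Output} $H$;
\end{minipage}
\end{center}

\begin{theorem}\label{thm:main}
There are a computable function $g$ and an absolute constant $a'$ with the following property. For every instance of $\sndp$ of size $n$ and every rational $\ve\in(0,1]$, the deterministic algorithm $\A_{\mathrm{SNDP}}$ returns a feasible edge set of cost at most $(1+\ve)\,\opt$ in time $g(k,r,\ve)\cdot n^{a'}$.
\end{theorem}
\begin{proof}
Each initial flow costs at most $\opt$. So $1/k^2\le\opt\le1$ after scaling, and no optimal solution uses a deleted edge. Rounding increases the cost of any edge set by at most $|E|/N\le\ve'$. The graph $G'$ has at most $2N^2\le N^3$ nodes and edges, so it is normal.

By $\Phi_L$, some program returns a feasible subgraph of $G'$ of cost at most $\opt+5\ve'$. A partly bought path contributes nothing to the connectivity of the terminals. Hence the corresponding set $H_i$ is feasible, and $c(H_i)\le\opt+5\ve'\le(1+\ve)\,\opt$.

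There are finitely many requirement matrices for given $k$ and $r$. So $L$, and the time needed to find it, are bounded by a computable function of $k$, $r$ and $\ve$. All other steps take time polynomial in $L$, $n$ and $N$, with a fixed exponent.
\end{proof}

\begin{corollary}
Let $D=\sum r_{st}$ be the total demand. Edge-connectivity survivable network design has a deterministic $(1+\ve)$-approximation algorithm with running time $g'(D,\ve)\cdot n^{O(1)}$. In particular, the $k$-Steiner-2ECS problem of \cite{BCGI22} has one with running time $g''(k,\ve)\cdot n^{O(1)}$. Here $g'$ and $g''$ are computable.
\end{corollary}
\begin{proof}
After discarding terminals with no demand, we have $k\le2D$ and $r\le D$. For $k$-Steiner-2ECS, set $r_{st}=2$ for all pairs, and return the 2-edge-connected component of the solution that contains the terminals.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

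\bibitem{BCGI22} I.~Bansal, J.~Cheriyan, L.~Grout, and S.~Ibrahimpur.
Algorithms for 2-connected network design and flexible Steiner trees with a constant number of terminals. arXiv:2206.11807, 2022.

\bibitem{BHT12} A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman.
Shortest cycle through specified elements. In \emph{Proc.\ SODA}, 2012.

\bibitem{ChK90} C.~C.~Chang and H.~J.~Keisler.
\emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{CK14} C.~Chekuri and N.~Korula.
A graph reduction step preserving element-connectivity and packing Steiner trees and forests. \emph{SIAM J.\ Discrete Math.}, 28(2), 2014.

\bibitem{DW71} S.~E.~Dreyfus and R.~A.~Wagner.
The Steiner problem in graphs. \emph{Networks}, 1(3), 1971.

\bibitem{DW84} L.~van den Dries and A.~J.~Wilkie.
Gromov's theorem on groups of polynomial growth and elementary logic. \emph{J.\ Algebra}, 89, 1984.

\bibitem{FML22} A.~E.~Feldmann, A.~Mukherjee, and E.~J.~van Leeuwen.
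The parameterized complexity of the survivable network design problem. In \emph{Proc.\ SOSA}, 2022. arXiv:2111.02295.

\bibitem{FL88} M.~R.~Fellows and M.~A.~Langston.
Nonconstructive tools for proving polynomial-time decidability. \emph{J.\ ACM}, 35(3), 1988.

\bibitem{GH61} R.~E.~Gomory and T.~C.~Hu.
Multi-terminal network flows. \emph{J.\ SIAM}, 9(4), 1961.

\bibitem{Jain01} K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21(1), 2001.

\bibitem{KT26} T.~Korhonen and M.~Thorup.
Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757, 2026.

\bibitem{Levin73} L.~A.~Levin.
Universal sequential search problems. \emph{Problems of Information Transmission}, 9(3), 1973.

\bibitem{ZX26} J.~Zhao and M.~Xiao.
Algorithms for minimum-sum disjoint paths in undirected graphs. arXiv:2612.20867, 2026.

\end{thebibliography}
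\end{document}
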